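\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\m{\mathbb}
\def\E{\mathcal E}
\def\O{\mathcal O}

\begin{document}
\title{Fibred threefolds with canonical map of maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degree of the canonical map of a threefold of general type is known to be bounded when the minimal model is Gorenstein, and to be unbounded in general. We show that, with no condition on the minimal model, it is bounded for threefolds fibred over a curve $B$ if and only if $B$ has genus at least $3$. For every curve of genus at least $5$ we find the maximum: it is $72$ if $B$ is hyperelliptic or bielliptic, and $36$ otherwise. As applications, Gorenstein minimal threefolds with $p_g\geq 32$ have canonical degree at most $72$, and Gorenstein minimal fourfolds fibred over a curve of genus at least $3$ have bounded canonical degree.

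\noindent 2020 MSC: 14J30, 14E05, 14D06.
\end{abstract}

{\bf Keywords:} Threefold of general type, Canonical map, Irrational pencil, Ball-quotient surface.

\section{Introduction}

Let $X$ be a smooth complex projective variety whose canonical map $\phi=\phi_X$ is generically finite onto its image, and let $d:=\deg(\phi)$ be its {\em canonical degree}. For surfaces, Beauville \cite{Be} deduced from the Bogomolov--Miyaoka--Yau inequality that $d\leq 36$. Rito \cite{Ri} showed that an \'etale $(\m Z/2)^2$-covering of a fake projective plane attains this value (see also \cite{LY}).

In dimension three, Hacon \cite{Ha} found that $d$ can be arbitrarily large. The known bounds assume that $X$ has a Gorenstein minimal model, so that the Miyaoka--Yau inequality bounds the volume in terms of $\chi(\omega_X)$. Under this assumption $d\leq 576$ by \cite{Ha} and $d\leq 360$ by Du and Gao \cite{DG}. Cai \cite{Ca} obtained $d\leq 72$ for $p_g>105411$, and recently Du and Hu \cite{DH} extended this to $p_g>243$.

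Here we remove the Gorenstein assumption for threefolds fibred over a curve, and we determine the curves for which this can be done. For a smooth projective curve $B$, let $D(B)$ be the supremum of the canonical degrees of all smooth projective threefolds with generically finite canonical map and with a fibration onto $B$.

\begin{theorem}\label{main}
Let $b$ be the genus of $B$. Then:
\begin{itemize}
\item[{\rm (i)}] $D(B)=\infty$ if $b\leq 2$;
\item[{\rm (ii)}] $D(B)\leq 144$ if $b=3$, and $D(B)\leq 108$ if $b=4$;
\item[{\rm (iii)}] $D(B)=72$ if $b\geq 5$ and $B$ is hyperelliptic or bielliptic;
\item[{\rm (iv)}] $D(B)=36$ for every other curve of genus $b\geq 5$.
\end{itemize}
Moreover, if $b\geq 5$ and $d>54$, then the general fibre $F$ has $p_g(F)=3$ and $d=2\deg(\phi_F)$. If $b\geq 5$ and $d=72$, then the minimal model of $F$ is a ball quotient with $p_g=3$, $q=0$, $K^2=36$.
\end{theorem}

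The examples for (i) have irregularity $q=b$. Hence the threefolds of Albanese dimension one and irregularity $q$ have bounded canonical degree exactly when $q\geq 3$. The values in (iii) and (iv) are attained by smooth threefolds with ample canonical divisor, whose fibres are Rito's surface.

The same method gives the following for Gorenstein varieties.

\begin{theorem}\label{gor}
Let $X$ be a Gorenstein minimal variety with generically finite canonical map of degree $d$.
\begin{itemize}
\item[{\rm (i)}] If $\dim X=3$ and $p_g(X)\geq 32$, then $d\leq 72$. If moreover $p_g(X)\geq 36$ and $d=72$, then the Albanese image of $X$ is a hyperelliptic or bielliptic curve of genus at least $5$.
\item[{\rm (ii)}] If $\dim X=4$ and $X$ is fibred over a curve of genus at least $3$, then $d\leq 2048$.
\end{itemize}
\end{theorem}

The starting point is due to Xiao \cite{Xi}, who studied surfaces of high canonical degree through the subsheaf of $f_*\omega_X$ generated by global sections, where $f$ is the fibration. One writes $d=d_0\delta$, where $d_0$ is the degree of $\phi$ on a fibre and $\delta$ is the number of fibres whose images pass through a general point of $\phi(X)$. Du and Hu \cite{DH} used this approach for threefolds. They showed that $\delta\leq 2$ when $b\geq 8$ and all canonical forms of $F$ extend to $X$, and they treated the other cases with the Miyaoka--Yau inequality on $X$. Our new ingredient is Proposition \ref{count}, which gives
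$$\delta\leq \frac{2b-2}{b-2}$$
in any dimension, whether or not the canonical forms of $F$ extend. With it, an inequality of Chern numbers is needed only on the fibre.

We have not decided whether the constants in Theorem \ref{main} (ii) are optimal. Nor do we know whether large irregularity bounds $d$ for non-Gorenstein threefolds that have no fibration over a curve of genus at least $3$.

We work over $\m C$. A {\em fibration} is a surjective morphism with connected fibres. A {\em Gorenstein minimal} variety is a projective variety with terminal singularities whose canonical divisor is Cartier and nef.

\section{Sections of the direct image}

Let $B$ be a curve of genus $b\geq 2$. Let $\E$ be a vector bundle of rank $p$ on $B$ with $N:=h^0(\E)>0$, such that
\begin{equation}\label{nef}
\text{every subsheaf of $\E^*\otimes\omega_B$ has degree at most $0$.}
\end{equation}
Equivalently, every quotient bundle of $\E\otimes\omega_B^{-1}$ has non-negative degree. By Fujita's theorem \cite{Fu}, this holds for $\E=f_*\omega_X$ whenever $f:X\to B$ is a fibration with $X$ smooth and projective.

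Let $V\subset\E$ be the saturation of the subsheaf generated by the global sections, and let $r$ be its rank. Part (c) of the next lemma is Xiao's \cite[p.~476]{Xi}. We include a proof.

\begin{lemma}\label{bundle}
The following hold:
\begin{itemize}
\item[{\rm (a)}] $N\geq\chi(\E)\geq p(b-1)$;
\item[{\rm (b)}] $\deg V\leq N+(2r-p)(b-1)$;
\item[{\rm (c)}] $(p-r)(b-1)\leq r$, with equality only if $\chi(\E)=p(b-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from (\ref{nef}) and Riemann--Roch.

Write $\deg(\E/V)=(p-r)(2b-2)+e$. By (\ref{nef}), $e\geq 0$. Since $H^0(V)=H^0(\E)$, the space $H^0(\E/V)$ injects into $H^1(V)$. Thus
\begin{equation}\label{h1}
h^1(V)\geq\chi(\E/V)=(p-r)(b-1)+e.
\end{equation}
Substituting in $\deg V=N-h^1(V)+r(b-1)$ gives (b).

Let $W:=V^*\otimes\omega_B$. It is the quotient of $\E^*\otimes\omega_B$ by a subbundle of degree $-e$, so by (\ref{nef}) all its subsheaves have degree at most $e$. Let $T\subset W$ be the subsheaf generated by $H^0(W)$, of rank $s\leq r$. There is an injection $\O_B^s\to T$ with cokernel of length $\deg T$. Therefore
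$$h^1(V)=h^0(T)\leq s+\deg T\leq r+e.$$
Together with (\ref{h1}), this is the inequality in (c). In case of equality, $s=r$ and $e=\deg T\leq\deg W\leq e$. Then $\E^*\otimes\omega_B$ has degree $0$, that is, $\chi(\E)=p(b-1)$.
\end{proof}

\section{The number of fibres through a point}\label{fibres}

Let $X$ be a smooth projective variety of dimension $n\geq 2$ with generically finite canonical map $\phi:X\dashrightarrow\Sigma\subset\m P^{N-1}$, where $\Sigma$ is the image. Let $f:X\to B$ be a fibration with $b\geq 2$ and general fibre $F$. We apply the previous section to $\E=f_*\omega_X$. Then
$$N=p_g(X),\qquad p=p_g(F),$$
and $r$ is the rank of the restriction map $H^0(K_X)\to H^0(K_F)$. So $\phi(F)$ is a variety of dimension $n-1$ that spans a $\m P^{r-1}$. In particular $r\geq n$.

Let $X'\subset\Sigma\times B$ be the closure of the image of $(\phi,f)$, and put
$$d_0:=\deg(X\dashrightarrow X'),\qquad \delta:=\deg(X'\to\Sigma).$$
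Then $d=d_0\delta$, and $d_0$ is the degree of $F\dashrightarrow\phi(F)$. We do not assume that $f$ induces a fibration on $\Sigma$.

\begin{proposition}\label{count}
One has $\delta(N-r)\leq\deg V$.
\end{proposition}

\begin{proof}
Fix $t_0\in B$ such that the evaluation map $H^0(K_X)=H^0(V)\to V_{t_0}$ is surjective. Its kernel $H_0$ has dimension $m:=N-r$.

Take general points $y_1,\ldots,y_m\in\Sigma$. Let $H_1\subset H^0(K_X)$ be the space of linear forms on $\m P^{N-1}$ that vanish at all of them, so $\dim H_1\geq r$. Since $\Sigma$ is irreducible and non-degenerate, $m$ general points impose independent conditions on $H_0$. Hence $H_0\cap H_1=0$, and $H_1$ maps isomorphically onto $V_{t_0}$. A basis $s_1,\ldots,s_r$ of $H_1$ then gives a non-zero section
$$s:=s_1\wedge\cdots\wedge s_r\in H^0(\det V).$$

For each $j$ there are $\delta$ distinct points $t\in B$ with $(y_j,t)\in X'$. Because $y_j$ is general, each such pair equals $(\phi(x),f(x))$ for some $x$ outside the base locus of $|K_X|$. At $x$, the natural map $f^*V\to\omega_X$ defines a non-zero linear form on $V_t$. This form vanishes on $s_1(t),\ldots,s_r(t)$, since $\phi(x)=y_j$. Therefore $s(t)=0$.

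For a fixed $t$, the points $y$ with $(y,t)\in X'$ form a proper closed subset of $\Sigma$. So, choosing the $y_j$ one after the other, we can make the $m\delta$ points of $B$ obtained above all distinct. Thus $s$ has at least $m\delta$ zeros.
\end{proof}

Suppose now that $b\geq 3$. Lemma \ref{bundle} (a) gives $N-r\geq r(b-2)>0$. By Proposition \ref{count} and Lemma \ref{bundle} (b),
\begin{equation}\label{delta}
\delta\leq\frac{N+(2r-p)(b-1)}{N-r}\leq 1+\frac{rb}{N-r}\leq\frac{2b-2}{b-2}.
\end{equation}
So $\delta\leq 4$ for $b=3$, $\delta\leq 3$ for $b=4$, and $\delta\leq 2$ for $b\geq 5$. Lemma \ref{bundle} (c) gives
\begin{equation}\label{rank}
p\leq\frac{b}{b-1}\,r\leq\frac{3r}{2}.
\end{equation}

\section{The case $b\geq 3$}

We keep the notation of Section \ref{fibres}, with $n=3$ and $b\geq 3$.

\subsection{The upper bounds}

The surface $F$ is of general type. Let $F_0$ be its minimal model. The map $\phi|_F$ is given by a subsystem of $|K_F|$, and its image has degree at least $r-2$. The Bogomolov--Miyaoka--Yau inequality yields
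\begin{equation}\label{bmy}
d_0(r-2)\leq K_{F_0}^2\leq 9\big(p+1-q(F)\big).
\end{equation}
By (\ref{rank}) there are three possibilities.
\begin{itemize}
\item $r\geq 4$. Then $d_0\leq 9(3r/2+1)/(r-2)\leq 63/2$. If $b\geq 5$, then $p\leq 5r/4$, and this improves to $d_0\leq 27$.
\item $r=p=3$. Then $d_0=\deg(\phi_F)\leq 36$.
\item $r=3$, $p=4$. Then $b\leq 4$ and $d_0\leq 45$. Since $N\geq 4(b-1)$, the first inequality in (\ref{delta}) gives $\delta\leq 12/5$ for $b=3$ and $\delta\leq 2$ for $b=4$. Hence $d\leq 90$.
\end{itemize}
In the first two cases $d\leq 36\delta$. We conclude that
$$d\leq 144\ \ {\rm if}\ \ b=3,\qquad d\leq 108\ \ {\rm if}\ \ b=4,\qquad d\leq 72\ \ {\rm if}\ \ b\geq 5.$$

If $b\geq 5$ and $d>54$, we must be in the second case with $\delta=2$, so $d=2\deg(\phi_F)$. If in addition $d=72$, then (\ref{bmy}) gives $q(F)=0$ and $K_{F_0}^2=36=9\chi(\O_{F_0})$, so $F_0$ is a ball quotient. This proves (ii) and the last two assertions of Theorem \ref{main}.

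\subsection{The base curve when $d>36$}

Assume $b\geq 5$ and $d>36$. By the above, $\delta=2$ and $d_0>18$. We show that $B$ is hyperelliptic or bielliptic.
\\

\noindent{\bf Step 1.}\\
The map $X'\to\Sigma$ has degree $2$, so it defines a birational involution $\tau$ of $X'$. Let $f':X'\to B$ be the projection. Its general fibre is the irreducible surface $\phi(F)$.

If $f'\circ\tau$ were not constant on this fibre, then $F$ would dominate $B$, and so $q(F)\geq 5$. By (\ref{rank}) and (\ref{bmy}) we would get
$$d_0\leq\frac{9(5r/4-4)}{r-2}<\frac{45}{4},$$
a contradiction. Therefore $f'\circ\tau=\sigma\circ f'$ for an automorphism $\sigma$ of $B$ with $\sigma^2=1$. Since $X'\subset\Sigma\times B$ and $\tau\neq 1$, we have $\sigma\neq 1$. For general $t$, the fibres of $f$ over $t$ and $\sigma(t)$ have the same image in $\Sigma$.
\\

\noindent{\bf Step 2.}\\
Let $\pi:B\to\Gamma:=B/\sigma$ be the quotient map, and suppose that $\Gamma$ has genus $g\geq 2$. The bundle $\E':=\pi_*\E$ has rank $2p$.

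It satisfies (\ref{nef}) on $\Gamma$. Indeed, by duality $\E'^*\otimes\omega_\Gamma\cong\pi_*(\E^*\otimes\omega_B)$, and the pullback of this bundle to $B$ is a subsheaf of $(\E^*\otimes\omega_B)\oplus\sigma^*(\E^*\otimes\omega_B)$.

By Step 1, a canonical form that vanishes on the fibre over a general $t$ also vanishes on the fibre over $\sigma(t)$. So the global sections of $\E'$ generate a subsheaf of rank $r$. Lemma \ref{bundle} (c), applied to $\E'$, gives
$$(2p-r)(g-1)\leq r.$$
As $r\leq p$, this is an equality and $g=2$. The same lemma then gives $\chi(\E')=2p$. But $\chi(\E')=\chi(\E)\geq p(b-1)\geq 4p$. This contradiction shows that $g\leq 1$.

\subsection{Threefolds attaining the bounds}

By \cite[Theorem 1]{Ri}, there is a surface $S$ with a free action of $G=(\m Z/2)^2$ such that $S/G$ is a fake projective plane and $\phi_S$ has degree $36$ onto $\m P^2$. Let $b\geq 5$. The product $S\times B$ has canonical degree $72$ if $B$ is hyperelliptic, and $36$ otherwise.

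It remains to consider a double covering $\pi:B\to\Gamma$ of an elliptic curve. We have $\pi_*\O_B=\O_\Gamma\oplus L^{-1}$ and $\omega_B=\pi^*L$, with $\deg L=b-1$. Identify $G$ with the $2$-torsion subgroup of $\Gamma$. Let $\tilde B\to B$ be the \'etale $G$-covering obtained by pulling back the multiplication by $2$ on $\Gamma$, and set
$$X:=(S\times\tilde B)/G\longrightarrow B.$$
This is a smooth threefold with ample canonical divisor, and its fibres are isomorphic to $S$.

Since $p_g(S/G)=0$, the space $H^0(K_S)$ is a sum of three non-trivial characters of $G$. Hence $\E=\pi^*\mathcal G$, where
$$\mathcal G=\bigoplus_{i=1}^3L\otimes\eta_i$$
and the $\eta_i$ are non-trivial $2$-torsion line bundles on $\Gamma$. From $H^0(\eta_i)=0$ and the projection formula we get $H^0(\E)=\pi^*H^0(\mathcal G)$. So the canonical map of $X$ is the composition
$$X\dashrightarrow\m P(\E)\longrightarrow\m P(\mathcal G)\longrightarrow\m P^{3b-4}.$$
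The first map has degree $36$ and the second has degree $2$. The third is an embedding, because each $L\otimes\eta_i$ is very ample. Thus $d=72$, which completes the proof of Theorem \ref{main} (iii) and (iv).

\section{The case $b\leq 2$}

Theorem \ref{main} (i) follows from the next result. The construction is a bidouble covering in the spirit of the threefold of Ein and Lazarsfeld \cite{EL}. The use of a double covering of curves with a single anti-invariant form goes back to Beauville's examples \cite{Be}.

\begin{proposition}
Let $B$ be a curve of genus $b\leq 2$ and let $h\in\m C(B)$ be a function of degree $k>0$. There is a smooth projective threefold $X$ fibred over $B$, with $p_g(X)=6$ and $q(X)=b$, whose canonical map has degree $6k$ onto $\m P^1\times\m P^2$.
\end{proposition}

\noindent{\bf Step 1.}\\
Choose a connected double covering $B'\to B$ branched at $4-2b$ points, and write $\m C(B')=\m C(B)(\sqrt a)$. The genus of $B'$ is $b+1$. So its anti-invariant holomorphic $1$-forms are the multiples of one form $\theta/\sqrt a$, where $\theta$ is a rational $1$-form on $B$.

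Put $P(z):=z^5-z$ and $Q(z):=z^3-z$. Let $C$ be the genus $2$ curve $y^2=P(z)$, and let $E$ be the elliptic curve $y^2=Q(z)$. Let $X$ be a smooth projective model of the field
$$K:=\m C(B)(z,x,u_1,u_2),\qquad u_1^2=aP(z)P(x),\quad u_2^2=aQ(z+h)P(x).$$
Neither the two right-hand sides nor their product is a square, even over the algebraic closure of $\m C(B)$. Hence $X$ is birationally a $(\m Z/2)^2$-covering of $B\times\m P^1\times\m P^1$, and $X\to B$ has connected fibres.
\\

\noindent{\bf Step 2.}\\
Let $X_1,X_2,X_3$ be smooth projective models of the intermediate double coverings, obtained by adjoining $u_1$, $u_2$ and $u_1u_2$ respectively. The holomorphic forms on a smooth model of a finite quotient are the invariant holomorphic forms. So the holomorphic forms on $X$ are spanned by those coming from the $X_i$.

The threefold $X_1$ is birational to the quotient of $B'\times C\times C$ by the group of products of an even number of the three covering involutions. The same holds for $X_2$ and $B'\times E\times C$, using $z+h$ as a coordinate instead of $z$. By the K\"unneth formula, the $1$-forms of $X_1$ and $X_2$ come from $B$. Since $\theta\wedge dh=0$, their $3$-forms have the bases
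\begin{equation}\label{forms}
\frac{z^ix^j}{u_1}\,\theta\wedge dz\wedge dx\qquad{\rm and}\qquad\frac{x^j}{u_2}\,\theta\wedge dz\wedge dx,\qquad i,j\in\{0,1\}.
\end{equation}

The threefold $X_3$ is birational to $Y\times\m P^1$, where $Y\to B$ is a smooth model of the genus $3$ fibration $w^2=P(z)Q(z+h)$. So $X_3$ has no holomorphic $3$-forms. Over a zero of $h$ the equation becomes $w^2=Q(z)^2(z^2+1)$, a rational curve with three nodes. The corresponding fibre of $Y$ consists of rational curves. The Albanese map of $Y$ contracts this fibre, hence all fibres, and so $q(Y)=b$.

It follows that $q(X)=b$, and that the six forms (\ref{forms}) are a basis of $H^0(K_X)$.
\\

\noindent{\bf Step 3.}\\
Let $v:=u_1/u_2$. By (\ref{forms}), the canonical map of $X$ is the composition of
$$\big((1:x),(1:z:v)\big):X\dashrightarrow\m P^1\times\m P^2$$
with the Segre embedding. Since $v^2=P(z)/Q(z+h)$, we have
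$$K_0:=\m C(x,z,v^2)=\m C\big(x,z,Q(z+h)\big).$$
The field $\m C(x,z,h)$ has degree $3$ over $K_0$, and $\m C(B)(x,z)$ has degree $k$ over $\m C(x,z,h)$. Therefore $[K:K_0]=12k$, and the functions $x,z,v$ are algebraically independent. We get $d=[K:\m C(x,z,v)]=6k$. \qed

\section{The Gorenstein case}

Here we prove Theorem \ref{gor}. The results of the previous sections are applied to a resolution of $X$.

\subsection{Threefolds}

A Gorenstein minimal threefold of general type satisfies
\begin{equation}\label{my}
K_X^3\leq 64\chi(\omega_X).
\end{equation}
This is the Miyaoka--Yau inequality \cite[Theorem 1.1]{GKPT} combined with $K_X\cdot c_2=24\chi(\omega_X)$; see \cite[Section 2]{DH}. Since $\deg\Sigma\geq N-3$, it gives
$$d(N-3)\leq 64\chi(\omega_X),\qquad{\rm where}\quad\chi(\omega_X)=N-h^{2,0}+q-1.$$

We recall an observation from \cite{CH}: if the Albanese image has dimension at least $2$, then $\chi(\omega_X)\leq N$. Indeed, a very general $1$-form $\alpha$ is then not pulled back from a curve of genus at least $2$. By the Castelnuovo--de Franchis theorem, $\alpha\wedge\beta\neq 0$ for every $1$-form $\beta\notin\m C\alpha$, so $h^{2,0}\geq q-1$.

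In that case, and also whenever $q\leq 2$, we obtain
$$d\leq\frac{64(N+1)}{N-3}.$$
The right-hand side is less than $73$ for $N\geq 32$, and less than $72$ for $N\geq 36$.

Otherwise the Albanese map is a fibration onto a curve of genus $b=q\geq 3$. If $b\geq 5$, Theorem \ref{main} applies. If $b\in\{3,4\}$ and $N\geq 32$, then (\ref{delta}), (\ref{rank}) and (\ref{bmy}) give:
\begin{itemize}
\item for $r\leq 4$: $\ \delta\leq 1+16/28<2$ and $d_0\leq 45$;
\item for $5\leq r\leq 10$: $\ \delta\leq 1+40/22<3$ and $d_0\leq 25$;
\item for $r\geq 11$: $\ \delta\leq 4$ and $d_0\leq 17$.
\end{itemize}
So $d\leq 68$ in these cases. This proves (i).

\subsection{Fourfolds}

Now the general fibre $F$ is a Gorenstein minimal threefold with generically finite canonical map, and $r\geq 4$.

If the Albanese image of $F$ is a curve of genus $q(F)\geq 2$, then its general Albanese fibre has $p_g\geq 3$, and Lemma \ref{bundle} (a) gives $p\geq 3(q(F)-1)$. In all other cases $\chi(\omega_F)\leq p$, as above. Thus $\chi(\omega_F)\leq 4p/3$ always holds. By (\ref{my}) and (\ref{rank}),
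$$d_0(r-3)\leq K_F^3\leq 64\cdot\frac43\cdot\frac{3r}{2}=128r.$$
Hence $d_0\leq 512$. Since $\delta\leq 4$ by (\ref{delta}), we get $d\leq 2048$, which proves (ii). \qed

\end{document}
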